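\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On steering and nonlocality for many copies of an entangled state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is a central open question whether every entangled state has a tensor power that is Bell nonlocal, or at least steerable. The answer is known to be positive for distillable states.

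We settle the steering question whenever the steering party holds a qubit: every entangled state on $\CC^2\otimes\CC^d$, bound entangled or not, has a steerable tensor power. In arbitrary dimensions, we prove the same for every state whose associated channel is not entanglement annihilating, and we show that this condition characterises steering that survives some noise and any constant loss per copy. A counterexample to the general question would therefore yield a non-trivial tensor-stable positive map.

We also prove that every state that violates the realignment criterion after local filtering has a Bell nonlocal tensor power. In particular, Bell nonlocality can be superactivated from bound entanglement.
\end{abstract}

\section{Introduction}

Entanglement is necessary for quantum nonlocality, but it is not sufficient, as Werner~\cite{W89} and Barrett~\cite{B02} showed. To be precise, let $\rho$ be a state on $\CC^{d_A}\otimes\CC^{d_B}$ shared by Alice and Bob, and let
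\[
 \Lambda_\rho(E):=\tr_A\big((E\otimes I)\rho\big)
\]
be Bob's unnormalised state when Alice observes the effect $E$. Following~\cite{WJD07}, we call $\rho$ \emph{unsteerable} if every finite family of POVMs $\{E_{a|x}\}_a$ on Alice's side has a \emph{local hidden state model}
\begin{equation}\label{eq:LHS}
 \Lambda_\rho(E_{a|x})=\sum_\lambda w_\lambda\, p(a|x,\lambda)\,\tau_\lambda ,
\end{equation}
where $w$ and $p(\cdot|x,\lambda)$ are probability distributions and the $\tau_\lambda$ are states. Steering is from Alice to Bob unless we say otherwise. The state is \emph{Bell local} if all finite families of POVMs on the two sides satisfy
\begin{equation}\label{eq:LHV}
 \tr\big((E_{a|x}\otimes F_{b|y})\rho\big)=\sum_\lambda w_\lambda\, p(a|x,\lambda)\,p'(b|y,\lambda)
\end{equation}
for some such distributions. Separable states are unsteerable, and unsteerable states are Bell local.

Palazuelos~\cite{P12} discovered that $\rho^{\otimes N}$ can be nonlocal although $\rho$ is local, which is known as \emph{superactivation}. Say that $\rho$ is \emph{many-copy steerable} (resp.\ \emph{many-copy nonlocal}) if some $\rho^{\otimes N}$ is steerable (resp.\ not Bell local). No communication or postselection is allowed. The following question was raised for nonlocality in~\cite{CABV13}; for steering, see~\cite{QBH16,UCNG20}.

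\begin{question}\label{q:main}
Is every entangled state many-copy steerable? Is it many-copy nonlocal?
\end{question}

Cavalcanti, Ac\'in, Brunner and V\'ertesi~\cite{CABV13} proved that states useful for teleportation are many-copy nonlocal, and they singled out bound entangled states as the more ambitious case. Quintino, Brunner and Huber~\cite{QBH16} obtained many-copy steering for all entangled two-qubit and qubit--qutrit states; see also~\cite{HLL16}. Very recently, all distillable states were shown to be many-copy nonlocal~\cite{D1,D2}. None of these results applies to a state with positive partial transpose (PPT), although certain PPT states are steerable~\cite{MGHG14} or nonlocal~\cite{VB14} already with one copy.

Entangled PPT states exist on $\CC^2\otimes\CC^d$ for every $d\geq4$~\cite{H97}. Our first result answers the steering question for all states on these spaces.

\begin{theorem}\label{thm:qubit}
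For every $d$, a state on $\CC^2\otimes\CC^d$ is many-copy steerable if and only if it is entangled.
\end{theorem}

This follows from a criterion that holds in all dimensions. We say that $\rho$ is \emph{annihilating} if, for every $m$ and every $E\geq0$ on Alice's $m$ copies, the operator $\Lambda_\rho^{\otimes m}(E)$ is fully separable over Bob's $m$ copies. If the marginal $\rho_A$ is invertible, this says that the channel $X\mapsto\Lambda_\rho(\rho_A^{-1/2}X^T\rho_A^{-1/2})$ is $\infty$-locally entanglement annihilating in the sense of~\cite{MZ10,MRW16}.

\begin{theorem}\label{thm:annihilating}
Every state that is not annihilating is many-copy steerable.
\end{theorem}

Separable states are annihilating, and no other annihilating state is known. A linear map is \emph{tensor-stable positive} if all its tensor powers are positive, and it is \emph{non-trivial} if it is neither completely positive nor completely copositive. M\"uller-Hermes, Reeb and Wolf~\cite{MRW16} asked whether non-trivial tensor-stable positive maps exist, and this is still open~\cite[Open Problem~S8]{DBH26}.

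\begin{corollary}\label{cor:tsp}
If some entangled state is not many-copy steerable, then there is a non-trivial tensor-stable positive map.
\end{corollary}

The proof of Theorem~\ref{thm:annihilating} rests on comparing two rates of growth. Alice splits her $N$ copies into random blocks of size $m$ and tries to leave each of Bob's blocks entangled. She succeeds with probability $e^{-O(N)}$. By monogamy, a fixed hidden state is entangled along only an $e^{-\Omega(N\log N)}$ fraction of the partitions, so no hidden state model can keep up.

\medskip

We now turn to Bell nonlocality. For a Hermitian operator $\sigma$ on $\CC^a\otimes\CC^b$, let $\|\sigma\|_R$ be the trace norm of the matrix $\big(\tr\sigma(G_\alpha\otimes H_\beta)\big)_{\alpha,\beta}$, where $\{G_\alpha\}$ and $\{H_\beta\}$ are orthonormal bases of Hermitian matrices. The \emph{realignment criterion}~\cite{CW03,R05} states that $\|\sigma\|_R\leq\tr\sigma$ for separable $\sigma$. A \emph{filtering} of $\rho$ is an operator
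\[
 \sigma=(F\otimes G)\,\rho^{\otimes k}\,(F\otimes G)^*,
\]
where $k\geq1$, and $F$ and $G$ are linear maps from Alice's and Bob's $k$ copies into finite-dimensional spaces.

\begin{theorem}\label{thm:realign}
If some filtering $\sigma$ of $\rho$ satisfies $\|\sigma\|_R>\tr\sigma$, then $\rho$ is many-copy nonlocal.
\end{theorem}

A distillable state has a two-qubit filtering whose fidelity with a maximally entangled state exceeds $1/2$, and such a filtering violates the realignment criterion. Thus Theorem~\ref{thm:realign} contains the theorem of~\cite{D1,D2}. What it adds is the undistillable states that realignment detects. As an application, we obtain what is to our knowledge the first superactivation of nonlocality from bound entanglement.

\begin{theorem}\label{thm:PPT}
There is a PPT state on $\CC^4\otimes\CC^3$ that is unsteerable, and hence Bell local, but is many-copy nonlocal.
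\end{theorem}

Nonlocality can also be activated in a \emph{star network}~\cite{SSBBZ05,CASA11}. There, Alice postselects on $m$ copies and Bob's halves go to $m$ separated parties. The random partition argument shows that neither the extra parties nor the postselection are needed.

\begin{theorem}\label{thm:star}
If, for some $m$ and $E\geq0$, the normalisation of $\Lambda_\rho^{\otimes m}(E)$ violates an $m$-party Bell inequality, then $\rho$ is many-copy nonlocal.
\end{theorem}

We stress that Question~\ref{q:main} remains open in full generality. For steering, the only states left are the entangled annihilating ones, if there are any.

\medskip

Section~\ref{sec:prelim} contains three probabilistic lemmas. Theorem~\ref{thm:annihilating} is proved in Section~\ref{sec:equiv}, as part of an equivalence. We deduce Theorem~\ref{thm:qubit} and Corollary~\ref{cor:tsp} in Section~\ref{sec:qubit}, and we prove the results on Bell nonlocality in Section~\ref{sec:Bell}.

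\section{Probabilistic preliminaries}\label{sec:prelim}

Write $[N]:=\{1,\dots,N\}$ and $x_+:=\max(x,0)$. Logarithms are natural. In this section $m$ is fixed and $N=mn$. A \emph{tuple} is an ordered $m$-tuple of distinct elements of $[N]$, and $\EE_S$ denotes the average over all tuples $S$. A permutation $\pi$ of $[N]$ splits $[N]$ into the \emph{blocks}
\[
 S_j(\pi):=\big(\pi((j-1)m+1),\dots,\pi(jm)\big),\qquad j\in[n].
\]
For a function $v$ on tuples, let $\bar v(\pi):=\frac1n\sum_{j=1}^n v(S_j(\pi))$.

The first lemma turns a polynomially small average into a superexponentially small one.

\begin{lemma}\label{lem:partition}
Fix $m$, $C>0$ and $0<\delta\leq1/3$, and let $n$ be sufficiently large. If $v$ is a real function on tuples with $|v|\leq1$ and $\EE_S\,v(S)_+\leq Cn^{-1/4}$, then a uniformly random permutation $\pi$ satisfies
\[
 \EE_\pi\big(\bar v(\pi)-2\delta\big)_+\leq n^{-\delta n/5}.
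\]
\end{lemma}

\begin{proof}[\bf Proof]
Call $S$ \emph{bad} if $v(S)>\delta$. By Markov's inequality there are at most $\eta N^m$ bad tuples, where $\eta:=Cn^{-1/4}/\delta$. Let $k:=\lceil\delta n\rceil$. If fewer than $k$ blocks are bad, then $\bar v(\pi)\leq2\delta$. As $\bar v\leq 1$, it suffices to bound the probability that at least $k$ blocks are bad.

The geometric mean of the $mk$ largest elements of $[N]$ is at least $(N!)^{1/N}\geq N/e$. By the union bound, the probability in question is therefore at most
\[
 \binom nk\frac{(\eta N^m)^k}{N(N-1)\cdots(N-mk+1)}\leq 2^n(e^m\eta)^k
 =\exp\Big(-\frac\delta4\,n\log n+O(n)\Big).\qedhere
\]
\end{proof}

The second lemma is the standard correlation rounding argument, as in Raghavendra and Tan~\cite{RT12}. Its use for quantum states through an informationally complete measurement is due to Brand\~ao and Harrow~\cite{BH16}.

\begin{lemma}\label{lem:pinning}
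Let $W_1,\dots,W_N$ be random variables with values in a set of size $L$. There is an integer $0\leq r\leq m\sqrt n$ with the following property. Let $T\subseteq[N]$ be a uniformly random $r$-set and let $S$ be a uniformly random tuple disjoint from $T$. Let $P_S$ and $P_i$ be the conditional laws of $W_S$ and $W_i$ given $W_T$. Then
\[
 \EE_{S,T}\,\EE_{W_T}\Big\|P_S-\bigotimes_{i\in S}P_i\Big\|_1\leq\sqrt{2m\log L}\;n^{-1/4}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $i_1,\dots,i_N$ be a random ordering of $[N]$, and let $h_j$ be the average over orderings of the conditional entropy $H(W_{i_j}\mid W_{i_1},\dots,W_{i_{j-1}})$. Conditioning reduces entropy, so $\log L\geq h_1\geq\dots\geq h_N\geq0$. Put $\ell:=\lceil\sqrt n\,\rceil$. Some $r\in\{0,m,\dots,(\ell-1)m\}$ has $h_{r+1}-h_{r+m}\leq(\log L)/\ell$.

Take $T=\{i_1,\dots,i_r\}$ and $S=(i_{r+1},\dots,i_{r+m})$. By the chain rule, the expected relative entropy of $P_S$ with respect to $\bigotimes_{i\in S}P_i$ is
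\[
 \sum_{j=1}^m(h_{r+1}-h_{r+j})\leq\frac{m\log L}{\ell}.
\]
Pinsker's and Jensen's inequalities complete the proof.
\end{proof}

The third lemma is the form of monogamy that we need. For a state $\tau$ on $(\CC^d)^{\otimes N}$, let $\tau_S$ be its marginal on the tuple $S$, with the factors in the order given by $S$.

\begin{lemma}\label{lem:monogamy}
Let $Z$ be a Hermitian operator on $(\CC^d)^{\otimes m}$ whose expectation in every product state is at most $0$. There is $C=C(Z)$ such that every state $\tau$ on $(\CC^d)^{\otimes N}$ satisfies
\[
 \EE_S\,\big(\tr Z\tau_S\big)_+\leq Cn^{-1/4}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Fix a finite POVM $\{M_w\}$ that spans the Hermitian $d\times d$ matrices, and write
\[
 Z=\sum_{w_1,\dots,w_m} z(w_1,\dots,w_m)\,M_{w_1}\otimes\dots\otimes M_{w_m}
\]
with $z$ real. Measure every factor of $\tau$ with this POVM, and call the outcomes $W_1,\dots,W_N$. Then $\tr Z\tau_S=\EE\,z(W_S)$.

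Let $T$ be disjoint from $S$. Given $W_T$, each $P_i$ with $i\in S$ is the outcome distribution of some state on $\CC^d$. So $\bigotimes_{i\in S}P_i$ is the outcome distribution of a product state, and $z$ has nonpositive mean under it. Hence
\[
 (\tr Z\tau_S)_+\leq\|z\|_\infty\,\EE_{W_T}\Big\|P_S-\bigotimes_{i\in S}P_i\Big\|_1 .
\]
The tuple $S$ in Lemma~\ref{lem:pinning} is uniformly distributed, so averaging gives the result.
\end{proof}

\section{Equivalence between non-annihilation and steering under loss}\label{sec:equiv}

For $0<\theta\leq1$, a POVM $\{E_a\}$ is \emph{measured with efficiency $\theta$} if it is replaced by $\{\theta E_a\}$ together with the no-click effect $(1-\theta)I$. A state is \emph{$\theta$-steerable} if some finite family of POVMs, measured with efficiency $\theta$, has no model~\eqref{eq:LHS}. Alice can always discard outcomes at random, so this property persists when $\theta$ increases. In particular, it implies steerability. For $0<\eps\leq 1$, let
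\[
 \rho_\eps:=(1-\eps)\rho+\eps\,\rho_A\otimes I/d_B .
\]
Alongside Theorem~\ref{thm:annihilating}, we shall prove the following characterisation.

\begin{theorem}\label{thm:equiv}
For every bipartite state $\rho$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\rho$ is not annihilating;
\item there are $\eps,c>0$ such that $\rho_\eps^{\otimes N}$ is $N^{-cN}$-steerable for all large $N$;
\item there is $\eps>0$ such that, for every $\theta\in(0,1]$, some $\rho_\eps^{\otimes N}$ is $\theta^N$-steerable.
\end{enumerate}
\end{theorem}

The main step is the next proposition, which contains Theorem~\ref{thm:annihilating}. Choosing a random partition as the measurement setting is reminiscent of the hidden matching game~\cite{BRSW12}.

\begin{proposition}\label{prop:main}
If $\rho$ is not annihilating, then there is $c>0$ such that $\rho^{\otimes N}$ is $N^{-cN}$-steerable for all large $N$. Two-outcome POVMs suffice.
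\end{proposition}

\begin{proof}[\bf Proof]
Choose $m$ and $0\leq E\leq I$ such that $\beta:=\Lambda_\rho^{\otimes m}(E)$ is not fully separable, and let $q:=\tr\beta>0$. The fully separable operators form a closed convex cone. So there is a Hermitian $Z$ with $\|Z\|\leq1$ that has nonpositive expectation in every product state and satisfies $\tr Z\beta=3\delta q$ for some $0<\delta\leq1/3$.

Suppose first that $N=mn$. For a permutation $\pi$ of $[N]$, let $E_\pi$ be the tensor product of $n$ copies of $E$, placed on Alice's blocks $S_1(\pi),\dots,S_n(\pi)$. On Bob's side, let
\[
 Z_\pi:=\frac1n\sum_{j=1}^n Z_{S_j(\pi)},
\]
where $Z_S$ acts as $Z$ on the tuple $S$ and as the identity elsewhere.

Alice's settings are the permutations. On setting $\pi$ she measures $\{E_\pi,I-E_\pi\}$ with efficiency $\theta$. If she gets the first outcome, then Bob's unnormalised state $\sigma_\pi$ is $\theta$ times the tensor product of $n$ copies of $\beta$, placed on the blocks of $\pi$. Therefore
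\begin{equation}\label{eq:quantum}
 \tr\big((Z_\pi-2\delta I)\sigma_\pi\big)=\theta\,\delta\,q^n\qquad\text{for every }\pi.
\end{equation}

Suppose that these measurements have a local hidden state model, so that
\[
 \sigma_\pi=\sum_\lambda w_\lambda\,p(1|\pi,\lambda)\,\tau_\lambda .
\]
Put $v_\lambda(S):=\tr Z(\tau_\lambda)_S$. Then $|v_\lambda|\leq1$ and $\tr Z_\pi\tau_\lambda=\bar v_\lambda(\pi)$. By Lemma~\ref{lem:monogamy}, every $v_\lambda$ satisfies the hypothesis of Lemma~\ref{lem:partition}, with a constant that does not depend on $\lambda$ or $n$. Average~\eqref{eq:quantum} over $\pi$ and use $0\leq p\leq1$. For large $n$, this gives
\begin{equation}\label{eq:classical}
 \theta\delta q^n=\sum_\lambda w_\lambda\,\EE_\pi\Big[p(1|\pi,\lambda)\big(\bar v_\lambda(\pi)-2\delta\big)\Big]
 \leq\sum_\lambda w_\lambda\,\EE_\pi\big(\bar v_\lambda(\pi)-2\delta\big)_+\leq n^{-\delta n/5}.
\end{equation}
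This is false when $\theta\geq n^{-\delta n/6}$ and $n$ is large.

For general $N$, take $n=\lfloor N/m\rfloor$ and ignore the remaining copies. With $c:=\delta/(7m)$, we have $N^{-cN}\geq n^{-\delta n/6}$ for large $N$.
\end{proof}

For the converse, we build a hidden state model from a separable decomposition.

\begin{lemma}\label{lem:model}
For every $\rho$ and $\eps>0$ there is $\theta\in(0,1]$ with the following property. If $\Lambda_\rho^{\otimes N}(E)$ is fully separable for all $E\geq0$, then $\rho_\eps^{\otimes N}$ is not $\theta^N$-steerable. In particular, $\rho_\eps$ is never $\theta$-steerable.
\end{lemma}

\begin{proof}[\bf Proof]
We have $\Lambda_{\rho_\eps}=\mathcal D\circ\Lambda_\rho$, where $\mathcal D(X):=(1-\eps)X+\eps(\tr X)I/d_B$. The image of the state space under $\mathcal D$ is a compact subset of its relative interior. So this image lies in the relative interior of the convex hull of finitely many states $\tau_1,\dots,\tau_s$. In particular, Bob's marginal $\omega$ of $\rho_\eps$ can be written as $\sum_iw_i\tau_i$ with all $w_i>0$. Let $\theta:=\min_iw_i$. For $\lambda\in[s]^N$, let $\tau_\lambda:=\bigotimes_j\tau_{\lambda_j}$ and $w_\lambda:=\prod_jw_{\lambda_j}\geq\theta^N$.

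Let $\{E_a\}$ be a POVM on Alice's $N$ copies. Applying $\mathcal D^{\otimes N}$ to a separable decomposition of $\Lambda_\rho^{\otimes N}(E_a)$ gives
\[
 \Lambda_{\rho_\eps}^{\otimes N}(E_a)=\sum_\lambda c_{a,\lambda}\tau_\lambda,\qquad c_{a,\lambda}\geq0 .
\]
Taking traces shows that $\sum_{a,\lambda}c_{a,\lambda}=1$. Hence $p(a|\lambda):=\theta^Nc_{a,\lambda}/w_\lambda$ satisfies $\sum_ap(a|\lambda)\leq1$, and we give the remaining probability to the no-click outcome.

This model reproduces $\theta^N\Lambda_{\rho_\eps}^{\otimes N}(E_a)$ for each $a$. As $\sum_\lambda w_\lambda\tau_\lambda=\omega^{\otimes N}$, it assigns $(1-\theta^N)\omega^{\otimes N}$ to the no-click outcome, as required. Neither $w_\lambda$ nor $\tau_\lambda$ depends on the POVM. For the last assertion, note that the hypothesis always holds when $N=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:equiv}]
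(i) $\Rightarrow$ (ii). The cone of fully separable operators is closed, so $\rho_\eps$ is not annihilating for small $\eps>0$. Apply Proposition~\ref{prop:main} to $\rho_\eps$.

\noindent(ii) $\Rightarrow$ (iii). We have $\theta^N\geq N^{-cN}$ for large $N$.

\noindent(iii) $\Rightarrow$ (i). If $\rho$ is annihilating, then Lemma~\ref{lem:model} contradicts (iii) for every $\eps>0$.
\end{proof}

\section{Annihilating states and tensor-stable positive maps}\label{sec:qubit}

Let $M_r$ be the algebra of $r\times r$ complex matrices, and let $\vartheta$ denote transposition. We use two known results.

\begin{theorem}[\cite{HHH96}]\label{thm:HHH}
If $\sigma\geq0$ on $\CC^r\otimes\CC^D$ is entangled, then there is a positive map $P:M_D\to M_r$ such that $(\id\otimes P)(\sigma)$ is not positive semidefinite.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{MRW16}}]\label{thm:MRW}
For every $d$, each tensor-stable positive map $M_2\to M_d$ is completely positive or completely copositive.
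\end{theorem}

The next lemma adapts an argument of~\cite{MRW16}. A similar adaptation, for qubit measurements, appears in~\cite{PGQ24}.

\begin{lemma}\label{lem:tsp}
Let $\rho$ be annihilating. Suppose that $\sigma=(F\otimes I)\rho^{\otimes k}(F\otimes I)^*$ is entangled for some $k$ and some $F:(\CC^{d_A})^{\otimes k}\to\CC^r$. Then there is a non-trivial tensor-stable positive map $M_r\to M_{2r}$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\Gamma(X):=\Lambda_\rho^{\otimes k}(F^*XF)=\tr_A((X\otimes I)\sigma)$, and take $P$ from Theorem~\ref{thm:HHH}. The Choi matrix of $P\circ\Gamma\circ\vartheta$ is $(\id\otimes P)(\sigma)$, so this map is not completely positive. Composing with $\vartheta$ on both sides preserves complete positivity. Hence $\vartheta\circ P\circ\Gamma$ is not completely positive either.

Define the positive map $Q(Y):=P(Y)\oplus\vartheta(P(Y))$, and let $\Psi:=Q\circ\Gamma$. Both $\Psi$ and $\vartheta\circ\Psi$ have $\vartheta\circ P\circ\Gamma$ as a diagonal block, so neither is completely positive.

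Finally, let $X\geq0$ on $(\CC^r)^{\otimes j}$. As $\rho$ is annihilating, $\Gamma^{\otimes j}(X)$ is a sum of tensor products of $j$ positive semidefinite matrices. Therefore $\Psi^{\otimes j}(X)=Q^{\otimes j}(\Gamma^{\otimes j}(X))\geq0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:tsp}]
The state is annihilating by Theorem~\ref{thm:annihilating}. Apply Lemma~\ref{lem:tsp} with $k=1$ and $F=I$.
\end{proof}

The case $r=2$ gives more than Theorem~\ref{thm:qubit}.

\begin{theorem}\label{thm:qubit-general}
Suppose that $(F\otimes I)\rho^{\otimes k}(F\otimes I)^*$ is entangled for some $k$ and some $F:(\CC^{d_A})^{\otimes k}\to\CC^2$. Then $\rho$ is many-copy steerable.
\end{theorem}

\begin{proof}[\bf Proof]
By Lemma~\ref{lem:tsp} and Theorem~\ref{thm:MRW}, $\rho$ is not annihilating. Now apply Theorem~\ref{thm:annihilating}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:qubit}]
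For an entangled state, take $k=1$ and $F=I$ in Theorem~\ref{thm:qubit-general}. The tensor powers of a separable state are separable, and hence unsteerable.
\end{proof}

\section{Bell nonlocality of tensor powers}\label{sec:Bell}

\subsection{The realignment criterion}

We shall use two immediate properties of the norm $\|\cdot\|_R$, namely
\begin{equation}\label{eq:R}
 \|\sigma^{\otimes n}\|_R=\|\sigma\|_R^n\qquad\text{and}\qquad\|X\otimes Y\|_R=\|X\|_2\|Y\|_2 ,
\end{equation}
where $X$ and $Y$ are Hermitian operators on the two sides and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

The plan is to show that an arbitrary classical response behaves like an operator of small Hilbert--Schmidt norm. The error factors then disappear when we take $n$-th roots. The moment estimate below plays the role that hypercontractivity plays for the Khot--Vishnoi game~\cite{BRSW12}, on which~\cite{P12,CABV13} are based.

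\begin{lemma}\label{lem:response}
Let $D\geq1$ and let $p\geq2$ be even. There are finitely many orthonormal bases of $\CC^D$, with rank-one projections $\Pi_{x,i}$ for $i\in[D]$, and a probability distribution $\nu$ on the indices $x$, such that the operators $K_{x,i}:=(D+1)\Pi_{x,i}-I$ have the following properties.
\begin{enumerate}[(i)]
\item Every $X\in M_D$ satisfies $\sum_{x,i}\nu_x\tr(X\Pi_{x,i})K_{x,i}=X$.
\item If $0\leq f(x,i)\leq1$ and $t:=\sum_{x,i}\nu_xf(x,i)$, then
\[
 \Big\|\sum_{x,i}\nu_xf(x,i)K_{x,i}\Big\|_2\leq3p\,D^{1/p}\,t^{1-1/p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
Let $\Pi$ be a uniformly random rank-one projection. Apply Carath\'eodory's theorem to the average over a uniformly random orthonormal basis. This gives finitely many bases and weights with
\[
 \frac1D\sum_{x,i}\nu_x\Pi_{x,i}^{\otimes p}=\EE\,\Pi^{\otimes p}
 =\frac{\sum_{\kappa}U_\kappa}{D(D+1)\cdots(D+p-1)} .
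\]
Here $\kappa$ runs over the permutations of $[p]$, and $U_\kappa$ permutes the tensor factors. Taking partial traces gives the same identity for all lower powers. The second power yields $\sum_{x,i}\nu_x\tr(X\Pi_{x,i})\Pi_{x,i}=(X+(\tr X)I)/(D+1)$, and (i) follows.

For (ii), let $O$ be Hermitian with $\|O\|_2=1$, and let $O_0:=O-(\tr O)I/D$. Then $\tr O_0=0$ and $|\tr O_0^j|\leq1$ for $j\geq2$. Each $\tr(U_\kappa O_0^{\otimes p})$ is a product of such traces, so
\[
 \EE\,(\tr O_0\Pi)^p\leq p!/D^p\leq(p/D)^p .
\]
Consider
\[
 g(\Pi):=\tr O\big((D+1)\Pi-I\big)=(D+1)\tr O_0\Pi+\frac{\tr O}{D}.
\]
As $|\tr O|\leq\sqrt D$, Minkowski's inequality gives $(\EE\,g^p)^{1/p}\leq2p+1\leq3p$. By H\"older's inequality and $f\leq1$,
\[
 \sum_{x,i}\nu_xf(x,i)\,g(\Pi_{x,i})\leq t^{1-1/p}\Big(\sum_{x,i}\nu_x\,g(\Pi_{x,i})^p\Big)^{1/p}
 =t^{1-1/p}\big(D\,\EE\,g^p\big)^{1/p}.
\]
Taking the supremum over $O$ proves (ii).
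\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:realign}]
Let $\sigma=(F\otimes G)\rho^{\otimes k}(F\otimes G)^*$ act on $\CC^a\otimes\CC^b$. By scaling, we may assume that $\|F\|,\|G\|\leq1$. Let $q:=\tr\sigma$, which is positive as $\sigma\neq0$. Since $\|\sigma\|_R>q$, there is an even $p$ with
\begin{equation}\label{eq:p}
 \|\sigma\|_R>(ab)^{1/p}q^{1-1/p}.
\end{equation}

Suppose that $\rho^{\otimes kn}$ is Bell local. Take $\Pi_{x,i},K_{x,i},\nu$ from Lemma~\ref{lem:response} with $D=a^n$, and take $\Pi'_{y,j},K'_{y,j},\nu'$ with $D=b^n$. On setting $x$, Alice measures the POVM with effects $(F^{\otimes n})^*\Pi_{x,i}F^{\otimes n}$ and the extra effect $I-(F^*F)^{\otimes n}$. Bob does the same with $G$ and $\Pi'_{y,j}$. By~\eqref{eq:LHV}, there are functions $f_\lambda,f'_\lambda$ with values in $[0,1]$ such that
\begin{equation}\label{eq:model}
 \tr\big(\sigma^{\otimes n}(\Pi_{x,i}\otimes\Pi'_{y,j})\big)=\sum_\lambda w_\lambda\,f_\lambda(x,i)\,f'_\lambda(y,j).
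\end{equation}
Let
\[
 X_\lambda:=\sum_{x,i}\nu_xf_\lambda(x,i)K_{x,i}\qquad\text{and}\qquad t_\lambda:=\tr X_\lambda=\sum_{x,i}\nu_xf_\lambda(x,i),
\]
and define $X'_\lambda$ and $t'_\lambda$ in the same way. Multiply~\eqref{eq:model} by $\nu_x\nu'_y\,K_{x,i}\otimes K'_{y,j}$ and sum. By Lemma~\ref{lem:response}(i),
\[
 \sigma^{\otimes n}=\sum_\lambda w_\lambda\,X_\lambda\otimes X'_\lambda,\qquad\text{and so}\qquad q^n=\sum_\lambda w_\lambda\,t_\lambda t'_\lambda .
\]
Now~\eqref{eq:R}, Lemma~\ref{lem:response}(ii) and Jensen's inequality give
\[
 \|\sigma\|_R^n\leq\sum_\lambda w_\lambda\|X_\lambda\|_2\|X'_\lambda\|_2
 \leq9p^2(ab)^{n/p}\sum_\lambda w_\lambda(t_\lambda t'_\lambda)^{1-1/p}
 \leq9p^2\big((ab)^{1/p}q^{1-1/p}\big)^n .
\]
For large $n$, this contradicts~\eqref{eq:p}.
\end{proof}

\subsection{Superactivation from bound entanglement}

We use the familiar device of making a state local by adding an erasure flag.

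\begin{proof}[\bf Proof of Theorem~\ref{thm:PPT}]
There are PPT states $\rho$ on $\CC^3\otimes\CC^3$ with $\|\rho\|_R>1$. One example is the state built from the Tiles unextendible product basis~\cite{CW03}. Fix $\eps>0$ so small that $\|\rho_\eps\|_R>1$, and note that $\rho_\eps$ is PPT. Let $\omega$ be its marginal on Bob's side, and take $\theta$ from Lemma~\ref{lem:model}. Enlarge Alice's space by an orthogonal unit vector $|0\rangle$, and let
\[
 \tilde\rho:=\theta\rho_\eps+(1-\theta)\,|0\rangle\langle0|\otimes\omega .
\]
This is a PPT state on $\CC^4\otimes\CC^3$. Its filtering by the projection onto Alice's original space is $\theta\rho_\eps$, so $\tilde\rho$ is many-copy nonlocal by Theorem~\ref{thm:realign}.

Let $\{\tilde E_a\}$ be a POVM on $\CC^4$. Let $E_a$ be the compression of $\tilde E_a$ to $\CC^3$, and let $r_a:=\langle0|\tilde E_a|0\rangle$. Then
\[
 \Lambda_{\tilde\rho}(\tilde E_a)=\theta\Lambda_{\rho_\eps}(E_a)+(1-\theta)r_a\,\omega .
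\]
These are the states obtained by measuring $\{E_a\}$ on $\rho_\eps$ with efficiency $\theta$ and reporting each no-click as $a$ with probability $r_a$. As $\rho_\eps$ is not $\theta$-steerable, $\tilde\rho$ is unsteerable.
\end{proof}

\subsection{Star networks}

Here Bob's hidden state is replaced by a classical strategy, in which each output may depend on all of his inputs. We need an analogue of Lemma~\ref{lem:monogamy} for such strategies.

\begin{lemma}\label{lem:monogamy-classical}
Let $z:([K]\times[J])^m\to[-1,1]$. Suppose that $z$ has nonpositive mean whenever its $m$ arguments are independent and each has a uniform first coordinate. There is $C=C(m,K,J)$ such that the following holds for $n\geq4$. If $y$ is uniform on $[K]^N$, $b$ is any $[J]^N$-valued random variable and $W_i:=(y_i,b_i)$, then
\[
 \EE_S\,\big(\EE\,z(W_S)\big)_+\leq Cn^{-1/4}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
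Take $r,T,S,P_S,P_i$ as in Lemma~\ref{lem:pinning}, with $L=KJ$. Let $\tilde P_i$ be obtained from $P_i$ by making $y_i$ uniform while keeping the conditional law of $b_i$ given $y_i$. (That law is chosen arbitrarily where it is undefined.) Then $z$ has nonpositive mean under $\bigotimes_{i\in S}\tilde P_i$, and so
\[
 \big(\EE\,z(W_S)\big)_+\leq\EE_{W_T}\Big[\Big\|P_S-\bigotimes_{i\in S}P_i\Big\|_1+\sum_{i\in S}\|P_i-\tilde P_i\|_1\Big].
\]
Lemma~\ref{lem:pinning} bounds the average of the first term. For the second, $\|P_i-\tilde P_i\|_1$ is the distance of the conditional law of $y_i$ from uniform. By Pinsker's inequality, its mean over $W_T$ is at most $\sqrt{2I(y_i;W_T)}$. As the $y_i$ are independent,
\[
 \sum_{i\notin T}I(y_i;W_T)\leq H(W_T)\leq r\log L .
\]
So the average of $I(y_i;W_T)$ over $i\notin T$ is at most $r\log L/(N-r)\leq2n^{-1/2}\log L$. Jensen's inequality completes the proof.
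\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:star}]
We may assume that $0\leq E\leq I$. Let $\beta:=\Lambda_\rho^{\otimes m}(E)$ and $q:=\tr\beta$. By pooling the measurements of the $m$ parties, we may also assume that they all use the same $K$ POVMs, each with $J$ outcomes. Write the Bell inequality as an average over uniform settings and absorb its constant term. This gives a function $z$ as in Lemma~\ref{lem:monogamy-classical} whose mean in the state $\beta/q$ is $3\delta>0$.

On $\rho^{\otimes N}$ with $N=mn$, Alice measures $\{E_\pi,I-E_\pi\}$ as in Proposition~\ref{prop:main}. Bob's setting is $y\in[K]^N$. He measures the POVM $y_i$ on his $i$-th copy and outputs the string $b$ of results. For uniform $y$ and every $\pi$,
\[
 \EE\Big[\mathbf 1_{\text{Alice gets the first outcome}}\Big(\frac1n\sum_{j=1}^nz(W_{S_j(\pi)})-2\delta\Big)\Big]=\delta q^n .
\]
Suppose that these correlations have a model~\eqref{eq:LHV}. Let $v_\lambda(S)$ be the mean of $z(W_S)$ under Bob's response for $\lambda$. The left-hand side above then equals $\sum_\lambda w_\lambda\,p(1|\pi,\lambda)(\bar v_\lambda(\pi)-2\delta)$. As in~\eqref{eq:classical}, Lemmas~\ref{lem:monogamy-classical} and~\ref{lem:partition} give $\delta q^n\leq n^{-\delta n/5}$ for large $n$, which is absurd.
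\end{proof}

We end with a companion to Theorem~\ref{thm:qubit}, for steering in the opposite direction.

\begin{corollary}
If a state on $\CC^2\otimes\CC^d$ is steerable from Bob to Alice, then it is many-copy nonlocal.
\end{corollary}

\begin{proof}[\bf Proof]
The state is entangled, so $\rho_A$ is invertible. Let $\sigma_{b|y}$ be a family of conditional states of Alice that has no hidden state model. Then the qubit POVMs $M_{b|y}:=\rho_A^{-1/2}\sigma_{b|y}\rho_A^{-1/2}$ are not jointly measurable, since a joint measurement would provide such a model.

Pl\'avala, G\"uhne and Quintino~\cite[Theorem~1]{PGQ24} proved that every finite family of qubit POVMs that is not jointly measurable violates an $m$-party Bell inequality, for some $m$ and some $m$-qubit state $\tau$, when all parties use that family. Take $E:=(\rho_A^{-1/2})^{\otimes m}\,\tau\,(\rho_A^{-1/2})^{\otimes m}$. Bob's measurements on $\Lambda_\rho^{\otimes m}(E)$ have the same statistics as the $M_{b|y}$ have on $\tau$, so Theorem~\ref{thm:star} applies.
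\end{proof}

\section{Concluding remarks}

\noindent\textbf{Annihilating states.}
By Theorem~\ref{thm:annihilating}, the steering part of Question~\ref{q:main} has a positive answer if every annihilating state is separable. We do not know whether that is so. If entangled annihilating states exist, then Lemma~\ref{lem:model} shows that their noisy versions cannot be steered at exponentially small efficiency. Any proof of many-copy steering for those states would therefore need a different kind of test from ours.

\medskip

\noindent\textbf{From steering to nonlocality.}
The proof of Theorem~\ref{thm:qubit} uses a witness that is only guaranteed to be nonpositive on products of quantum states. The proof of Theorem~\ref{thm:realign} controls a classical response only through a Hilbert--Schmidt norm, which does not force positivity. This leaves a natural next case.

\begin{question}
Is every entangled state on $\CC^2\otimes\CC^d$ many-copy nonlocal?
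\end{question}

\end{document}
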